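\documentclass[12pt]{amsart}
\usepackage[textwidth=148mm,textheight=220mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sd}{\cS(\R^d)}
\newcommand{\Sdd}{\cS(\R^{2d})}
\newcommand{\Sddp}{\cS'(\R^{2d})}
\newcommand{\rep}{\mathfrak{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\begin{abstract}
Gr\"ochenig and Shafkulovska proved that the metaplectic time-frequency
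representations are, up to scalars, the only weak*-continuous bilinear maps
with the general covariance property. We give a short proof that uses neither
the kernel theorem nor Lie theory, and we remove their measurability
assumption. The main observation is that every map of phase space that
preserves the symplectic form modulo the integers is linear.
\end{abstract}

\title[Characterizing metaplectic time-frequency representations]
{An Elementary Proof of the Characterization of Metaplectic Time-Frequency
Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A time-frequency representation should record a displacement of the signal in
time and frequency as a displacement in phase space. The model is the Wigner
distribution
\[
 W(f,g)(x,\omega)=\int_{\R^d} f(x+\tfrac t2)\,\overline{g(x-\tfrac t2)}\,
 e^{-2\pi i\omega\cdot t}\,dt .
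\]
For $\lambda=(x,\omega)\in\R^{2d}$, let
\[
 \rho(\lambda)f(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x)
\]
be the symmetric time-frequency shift. If both arguments of $W$ are shifted by
$\rho(\lambda)$, then $W(f,g)$ is translated by $\lambda$. The representations
with this behavior make up Cohen's class \cite{Cohen},
\cite[Sec.~4.5]{Gro}. If the two arguments are shifted independently, then
$W(f,g)$ undergoes a time-frequency shift in $2d$ variables:
\[
 W(\rho(\lambda)f,\rho(\gamma)g)
 =\rho\big(\tfrac{\lambda+\gamma}{2},\J(\lambda-\gamma)\big)W(f,g),
 \qquad
 \J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right).
\]

Gr\"ochenig and Shafkulovska \cite{GS} took the shape of this identity as an
axiom. A bilinear map $\rep:\Sd\times\Sd\to\Sddp$ has the \emph{general
covariance property} if there are a constant $c\in\C$ and a function
$\Phi:\R^{4d}\to\R^{4d}$ such that
\begin{equation}\label{eq:cov}
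 \rep(\rho(\lambda)f,\rho(\gamma)g)
 =c\,\rho\big(\Phi(\lambda\oplus\gamma)\big)\rep(f,g)
\end{equation}
for all $f,g\in\Sd$ and $\lambda,\gamma\in\R^{2d}$. Here
$(x,\omega)\oplus(y,\xi)=(x,y,\omega,\xi)$; this order of the variables is only
a notational convenience. Writing $\hat\A$ for the metaplectic operator of a
symplectic matrix $\A$ (see Section~\ref{sec:prelim}), we prove the following.

\begin{theorem}[Main result]\label{thm:main}
Suppose that $\rep:\Sd\times\Sd\to\Sddp$ is bilinear, separately
weak*-continuous, and not identically zero. If \eqref{eq:cov} holds with an
arbitrary function $\Phi$, then
\[
 \rep(f,g)=a\,\hat\A(f\otimes g),\qquad f,g\in\Sd,
\]
for some $a\in\C\setminus\{0\}$ and $\A\in\Sp(4d,\R)$. Moreover, $c=1$ and
$\Phi(\nu)=\A\nu$ for all $\nu\in\R^{4d}$.
\end{theorem}

For measurable $\Phi$, this is the main theorem of \cite{GS}. The consequences
drawn there now also hold without measurability.

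\begin{corollary}\label{cor:main}
In the situation of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(a)] $\rep$ takes values in $\Sdd$, and
$\|\rep(f,g)\|_2=|a|\,\|f\|_2\|g\|_2$. In particular, $\rep$ is non-degenerate
and extends to $L^2(\R^d)\times L^2(\R^d)$.
\item[(b)] The span of the range of $\rep$ is dense in $\Sdd$ and in
$L^2(\R^{2d})$, and weak*-dense in $\Sddp$.
\item[(c)] $\Phi$ is determined by $\rep$.
\end{enumerate}
\end{corollary}

The representations $\hat\A(f\otimes\bar g)$ originate in the work of Cordero
and Rodino \cite{CR1}. They have since been applied to modulation spaces
\cite{CR2}, Gabor frames \cite{CG}, and uncertainty principles \cite{GNS}; see
also \cite{Gia}.

The only earlier proof of the characterization that we know is the one in
\cite{GS}. It extends $\rep$ to an operator on $\Sdd$ by a bilinear kernel
theorem and shows that this operator is injective. It then passes to the
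quotient of $\R^{4d}$ by a projective kernel. The linearity of $\Phi$ is
obtained from the continuity of measurable homomorphisms, a dimension count for
Lie algebras, and simple connectivity. The last step uses the structure of
translation-invariant operators and of distributions with point support.
Variants that trade measurability for extra hypotheses on $\rep$ are sketched
in \cite[Sec.~5]{GS}.

We keep two ideas from \cite{GS}: the commutation relations force $\Phi$ to
preserve the symplectic form modulo $\Z$, and composition with $\hat\A^{-1}$
reduces the problem to a version of Schur's lemma. Our new ingredient is
Proposition~\ref{prop:linear}, which shows by a few lines of linear algebra
that this congruence alone makes $\Phi$ linear. For Schur's lemma we use the
classical description of the Gaussian as the vacuum of the annihilation
operators. This argument applies directly to bilinear maps, so none of the
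tools listed above is needed.

\begin{remark}
Since $\overline{\rho(x,\omega)g}=\rho(x,-\omega)\bar g$, a sesquilinear
representation $\rep$ can be treated by applying Theorem~\ref{thm:main} to
$(f,g)\mapsto\rep(f,\bar g)$. The result is
$\rep(f,g)=a\hat\A(f\otimes\bar g)$.
\end{remark}

Section~\ref{sec:prelim} collects the textbook facts that we use.
Section~\ref{sec:analytic} contains the analytic half of the proof, and
Section~\ref{sec:algebraic} the algebraic half and the conclusion. In
Section~\ref{sec:remarks}, which the main proof does not need, we allow the
factor $c$ to depend on $\lambda$ and $\gamma$.

\section{Time-frequency shifts and metaplectic operators}\label{sec:prelim}

We use the same symbols $\rho$ and $\J$ in every dimension $n$, and we write
$[\lambda,\mu]=\lambda\cdot\J\mu$ for the symplectic form on $\R^{2n}$. The
bracket $\langle u,h\rangle=u(\bar h)$ between $\cS'$ and $\cS$ extends the
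inner product of $L^2$. The operators $\rho(\lambda)$ are automorphisms of
$\cS(\R^n)$ and of $\cS'(\R^n)$, and
\begin{equation}\label{eq:comm}
 \rho(\lambda)\rho(\mu)=e^{-\pi i[\lambda,\mu]}\rho(\lambda+\mu)
 =e^{-2\pi i[\lambda,\mu]}\rho(\mu)\rho(\lambda).
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:tensor}
\begin{split}
 \rho(\lambda\oplus\gamma)(f\otimes g)&=\rho(\lambda)f\otimes\rho(\gamma)g,\\
 [\lambda\oplus\gamma,\lambda'\oplus\gamma']&=[\lambda,\lambda']+[\gamma,\gamma'].
\end{split}
\end{equation}
Let $X_j$ be multiplication by the $j$th coordinate. As $s\to0$,
\begin{equation}\label{eq:gen}
 \frac{\rho(se_j,0)f-f}{s}\to-\partial_jf,\qquad
 \frac{\rho(0,se_j)f-f}{s}\to2\pi iX_jf .
\end{equation}
For $f\in\cS$ these limits hold in $\cS$, by Taylor's formula. By duality, they
hold in the weak* sense for $f\in\cS'$.

The group $\Sp(2n,\R)$ consists of the linear maps of $\R^{2n}$ that preserve
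$[\cdot,\cdot]$. The metaplectic operator of $\A\in\Sp(2n,\R)$ is the unitary
operator $\hat\A$ on $L^2(\R^n)$, unique up to a phase, with
\begin{equation}\label{eq:meta}
 \hat\A\rho(\lambda)\hat\A^{-1}=\rho(\A\lambda),\qquad\lambda\in\R^{2n}.
\end{equation}
It restricts to an automorphism of $\cS(\R^n)$ and extends to a
weak*-continuous automorphism of $\cS'(\R^n)$, on which \eqref{eq:meta} remains
valid \cite[Ch.~4]{Fol}.

Finally, let $\varphi(t)=e^{-\pi|t|^2}$ on $\R^d$. We need the following
standard fact.
\begin{itemize}
\item[(G)] \emph{A continuous linear functional $u$ on $\Sd$ that vanishes at
all $\rho(\lambda)\varphi$ is zero.}
\end{itemize}
Indeed, $\omega\mapsto u(\rho(0,-\omega)\varphi)$ is the Fourier transform of
$\varphi u$. Hence $\varphi u=0$, and $u=0$ because $\varphi$ has no zeros.

\section{Consequences of continuity}\label{sec:analytic}

Separate weak*-continuity of a bilinear map $\B:\Sd\times\Sd\to\Sddp$ means
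that, for each $H\in\Sdd$, the number $\langle\B(f,g),H\rangle$ depends
continuously on $f$ for fixed $g$, and on $g$ for fixed $f$. This assumption
enters the proof only through the following form of Schur's lemma. Its idea is
classical: an intertwining operator is determined by its value at the Gaussian.
Compare von Neumann's uniqueness proof \cite{vN}, \cite[Ch.~1]{Fol}.

\begin{lemma}\label{lem:schur}
Let $\B:\Sd\times\Sd\to\Sddp$ be bilinear and separately weak*-continuous, and
suppose that for all $f,g\in\Sd$ and $\lambda,\gamma\in\R^{2d}$
\begin{equation}\label{eq:id}
 \B(\rho(\lambda)f,\rho(\gamma)g)=\rho(\lambda\oplus\gamma)\B(f,g).
\end{equation}
Then there is $a\in\C$ such that $\B(f,g)=a\,f\otimes g$ for all $f,g\in\Sd$.
\end{lemma}

\begin{proof}
Put $L_j=\partial_j+2\pi X_j$. We differentiate \eqref{eq:id} at the origin
along each coordinate axis. Only one argument of $\B$ moves at a time, so
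\eqref{eq:gen} and separate continuity give
\[
 \B(L_jf,g)=L_j\B(f,g),\qquad \B(f,L_jg)=L_{d+j}\B(f,g),\qquad 1\le j\le d.
\]
Since $L_j\varphi=0$, the distribution $U=\B(\varphi,\varphi)$ satisfies
\[
 \partial_k\big(e^{\pi|z|^2}U\big)=e^{\pi|z|^2}L_kU=0
 \quad\text{in }\mathcal D'(\R^{2d}),\qquad 1\le k\le 2d .
\]
A distribution with zero gradient is constant. Thus
$U=a\,\varphi\otimes\varphi$ for some $a\in\C$.

Let $\D(f,g)=\B(f,g)-a\,f\otimes g$. By \eqref{eq:id} and \eqref{eq:tensor},
\[
 \D(\rho(\lambda)\varphi,\rho(\gamma)\varphi)
 =\rho(\lambda\oplus\gamma)(U-a\,\varphi\otimes\varphi)=0 .
\]
Fix $H\in\Sdd$. Fact (G), applied in the first argument, shows that
$\langle\D(f,\rho(\gamma)\varphi),H\rangle=0$ for all $f$ and $\gamma$. Applied
in the second argument, it then shows that $\langle\D(f,g),H\rangle=0$ for all
$f$ and $g$.
\end{proof}

\section{Consequences of covariance}\label{sec:algebraic}

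The next two statements involve no topology. The first is the congruence of
\cite[Lem.~4.2]{GS}, derived here for $\rep$ itself.

\begin{lemma}\label{lem:mod}
If a non-zero bilinear map $\rep$ satisfies \eqref{eq:cov}, then
\[
 [\nu,\nu']-[\Phi(\nu),\Phi(\nu')]\in\Z,\qquad \nu,\nu'\in\R^{4d}.
\]
\end{lemma}

\begin{proof}
Choose $f,g$ with $U=\rep(f,g)\ne0$. Taking $\lambda=\gamma=0$ in
\eqref{eq:cov} shows that $c\neq0$. Write $\nu=\lambda\oplus\gamma$ and
$\nu'=\lambda'\oplus\gamma'$. By \eqref{eq:comm}, \eqref{eq:tensor}, and
bilinearity,
\[
 \rep\big(\rho(\lambda)\rho(\lambda')f,\rho(\gamma)\rho(\gamma')g\big)
 =e^{-2\pi i[\nu,\nu']}\,
 \rep\big(\rho(\lambda')\rho(\lambda)f,\rho(\gamma')\rho(\gamma)g\big).
\]
Applying \eqref{eq:cov} twice on each side and cancelling $c^2$, we get
\[
 \rho(\Phi(\nu))\rho(\Phi(\nu'))U
 =e^{-2\pi i[\nu,\nu']}\rho(\Phi(\nu'))\rho(\Phi(\nu))U .
\]
By \eqref{eq:comm}, the same identity holds with the factor
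$e^{-2\pi i[\Phi(\nu),\Phi(\nu')]}$. Since
$\rho(\Phi(\nu'))\rho(\Phi(\nu))U\neq0$, the two factors are equal.
\end{proof}

It is well known that a map preserving the symplectic form exactly is linear.
The point of the next proposition is that integer errors do no harm, because
\emph{a real linear functional with countable range is zero}.

\begin{proposition}\label{prop:linear}
Let $\Phi:\R^{2n}\to\R^{2n}$ be any map with
$[\nu,\mu]-[\Phi(\nu),\Phi(\mu)]\in\Z$ for all $\nu,\mu\in\R^{2n}$. Then $\Phi$
is linear and symplectic.
\end{proposition}

\begin{proof}
We claim that for all $\mu_1,\dots,\mu_k\in\R^{2n}$ and $t_1,\dots,t_k\in\R$,
\begin{equation}\label{eq:rel}
 \sum_j t_j\Phi(\mu_j)=0\quad\Longrightarrow\quad\sum_j t_j\mu_j=0 .
\end{equation}
Indeed, if the first sum vanishes, then for every $\nu\in\R^{2n}$
\[
 \Big[\nu,\sum_j t_j\mu_j\Big]
 =\sum_j t_j\big([\nu,\mu_j]-[\Phi(\nu),\Phi(\mu_j)]\big)
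 \in t_1\Z+\dots+t_k\Z .
\]
The left side is a linear functional of $\nu$ with countable range, so it is
zero. As the form is non-degenerate, \eqref{eq:rel} follows.

By \eqref{eq:rel}, the images $\Phi(e_1),\dots,\Phi(e_{2n})$ of the standard
basis are linearly independent, hence a basis of $\R^{2n}$. Given $\mu$, expand
$\Phi(\mu)=\sum_j t_j\Phi(e_j)$. Then \eqref{eq:rel} yields
$\mu=\sum_j t_je_j$. So the $t_j$ are the coordinates of $\mu$, and $\Phi$ is
linear. Now $\nu\mapsto[\nu,\mu]-[\Phi(\nu),\Phi(\mu)]$ is linear and
integer-valued for each $\mu$, and is therefore zero.
\end{proof}

The main result follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mod} and Proposition~\ref{prop:linear}, $\Phi$ is given by a
matrix $\A\in\Sp(4d,\R)$. In particular $\Phi(0)=0$, so \eqref{eq:cov} with
$\lambda=\gamma=0$ gives $c=1$. The map $\B=\hat\A^{-1}\rep$ is bilinear and
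separately weak*-continuous, and it satisfies \eqref{eq:id} because
$\hat\A^{-1}\rho(\A\nu)=\rho(\nu)\hat\A^{-1}$. By Lemma~\ref{lem:schur},
$\rep(f,g)=a\,\hat\A(f\otimes g)$, and $a\neq0$ since $\rep\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (a) and (b) hold for $f\otimes g$, and they carry over because $\hat\A$
is unitary and an automorphism of $\Sdd$ and $\Sddp$. If $\Phi$ and $\Phi'$ are
both admissible, then $c=1$ for both, so $\rho(\Phi(\nu))$ and
$\rho(\Phi'(\nu))$ agree on the range of $\rep$. By (b) they agree on
$L^2(\R^{2d})$, whence $\Phi(\nu)=\Phi'(\nu)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\emph{Variable factors.} One may also read \eqref{eq:cov} with a factor $c$
that depends on the shifts. The same method settles this case. The only new
examples arise from one fixed time-frequency shift.

\begin{proposition}\label{prop:variable}
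Let $\rep:\Sd\times\Sd\to\Sddp$ be non-zero, bilinear, and separately
weak*-continuous. Suppose that \eqref{eq:cov} holds with
$c=c(\lambda\oplus\gamma)$, where $c:\R^{4d}\to\C$ and $\Phi$ are arbitrary
functions. Then there are $a\ne0$, $\A\in\Sp(4d,\R)$, and $\eta\in\R^{4d}$ such
that
\[
 \rep(f,g)=a\,\hat\A\rho(\eta)(f\otimes g),\qquad
 \Phi(\nu)=\A\nu,\qquad c(\nu)=e^{2\pi i[\nu,\eta]} .
\]
\end{proposition}

\begin{proof}
The function $c$ has no zeros, because $\rep\ne0$ and time-frequency shifts are
invertible. Hence the proof of Lemma~\ref{lem:mod} applies with $c(\nu)c(\nu')$
in place of $c^2$, and $\Phi=\A\in\Sp(4d,\R)$ by
Proposition~\ref{prop:linear}. For $\B=\hat\A^{-1}\rep$ we obtain
\[
 \B(\rho(\lambda)f,\rho(\gamma)g)=c(\nu)\rho(\nu)\B(f,g),
 \qquad\nu=\lambda\oplus\gamma .
\]
Using this identity twice, together with \eqref{eq:comm} and
\eqref{eq:tensor}, gives $c(\nu+\nu')=c(\nu)c(\nu')$.

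Choose $f,g,H$ with $\langle\B(f,g),H\rangle=1$. Then
\[
 c(\lambda\oplus0)
 =\big\langle\B(\rho(\lambda)f,g),\,\rho(\lambda\oplus0)H\big\rangle .
\]
A separately continuous bilinear or sesquilinear form on a product of Fr\'echet
spaces is jointly continuous \cite[Thm.~2.17]{Rud}, and so it is bounded by a
product of continuous seminorms. The orbit of a Schwartz function under $\rho$
is continuous in $\cS$, and its seminorms grow at most polynomially. Thus
$c(\lambda\oplus0)$ is continuous and of polynomial growth. The same holds for
$c(0\oplus\gamma)$, and hence for their product $c(\lambda\oplus\gamma)$. Since
$c(k\nu)=c(\nu)^k$ for all $k\in\Z$, it follows that $|c|=1$. So $c$ is a
continuous character, that is, $c(\nu)=e^{2\pi i[\nu,\eta]}$ for some
$\eta\in\R^{4d}$.

By \eqref{eq:comm}, $c(\nu)\rho(\eta)^{-1}\rho(\nu)=\rho(\nu)\rho(\eta)^{-1}$.
Therefore $\rho(\eta)^{-1}\B$ satisfies \eqref{eq:id}, and
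Lemma~\ref{lem:schur} completes the proof.
\end{proof}

Conversely, \eqref{eq:comm} and \eqref{eq:meta} show that every choice of $a$,
$\A$, and $\eta$ gives a representation that is covariant with these $\Phi$
and $c$.

\emph{The role of the real field.} Maps preserving the commutation factor were
studied for locally compact abelian groups by Segal \cite{Seg} and Mackey
\cite{Mac}, under the name of symplectic automorphisms. In
Proposition~\ref{prop:linear}, $\Phi$ is not assumed to be additive or
bijective. The proof uses only that phase space is a finite-dimensional vector
space over an uncountable field, while the kernel of $t\mapsto e^{2\pi it}$ is
countable.

\end{document}
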